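# A short proof of Martin's theorem on contextual hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin showed that the Kripke–Kleene, answer-set, stable and well-founded semantics all arise from one construction: assume some hypotheses at marked places in the rule bodies, then fire the rules. We give a short proof in his full setting, with infinitary first-order bodies, two vocabularies and non-symmetric programs. The hardest case, the well-founded semantics, rests on one short consistency lemma. We also show that the original proof of that case uses a false proposition. Finally, the stable-model case needs an extra condition when the two vocabularies differ, and we determine that condition exactly.

## 1. Introduction

**Known results.** The main theorem of Martin [1] consists of his Propositions 36, 68, 70, 77 and 80. We use the running numbers in the labels of the arXiv source; these five are typeset as Propositions 1, 5, 6, 10 and 11. I know of no proof other than his. A sequel [2], of which I have seen only the abstract, gives a modal denotational semantics.

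Martin's proof of the well-founded case passes through Lemmas 60–62, Propositions 64, 73, 74 and 76, and several properties stated without proof. It uses nine transfinite inductions. It merges chains of hypotheses to obtain a maximal set of hypotheses, and then compares that set with the well-founded model.

There are related unifications. Loyer, Spyratos and Stamate [3] and Loyer and Straccia [4] obtain semantics by adding the safe part of a global hypothesis. Fitting [5] and Denecker, Marek and Truszczyński [6] treat the standard semantics through monotone operators on pairs; see [7] for an extension. Denecker and Vennekens [8] prove that all terminal well-founded inductions have the same limit. These works do not treat Martin's markers, extensors or two vocabularies. A proof through them would need both their theory and a translation into it.

**What is new.**

- The first three cases follow from three lemmas of a few lines each, without ordinals.
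- In the fourth case, no chains are merged. Lemma 5 shows both that the well-founded model is consistent and that it contains every admissible set of hypotheses. Thus Propositions 77 and 80 are proved together.
- The proof avoids Proposition 64 of [1], which is false.
- One direction of Proposition 70 of [1] is false when the vocabularies differ. We prove the exact criterion for all vocabularies. It is Martin's statement when they coincide.

Two definitions in [1], marked † below, must also be corrected for his theorem to hold. Section 6 gives a counterexample for each of these points. The proof does not depend on that section.

**Tools and credit.** We use two standard facts.

- *Knaster–Tarski.* A monotone operator $f$ on a power set has a least fixed point $\mu X.f(X)$. It is contained in every $X$ with $f(X)\subseteq X$, and so it grows with $f$.
- *Unification.* Two unifiable literals have a most general unifier, which uses only their own function symbols.

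Evaluating different occurrences of literals in different sets is an idea of Fitting [5]. The invariants (3) below are the "reliability" and "prudence" of [6]. Lemma 5 does the work that Propositions 3.3 and 3.4 do there, and like the latter it finds a pre-fixed point by taking an intersection.

## 2. Definitions and statement

### Programs

Fix a vocabulary $V$, which has a constant unless it is propositional, and a countable subvocabulary $V^*$. Formulas are built from literals, identities $s\doteq s'$ and distinctions $s\not\doteq s'$, using quantifiers and countable conjunctions and disjunctions.

A *program* $P$ has, for each predicate symbol $p$ of $V^*$, two rules
$$p(\vec v)\leftarrow\varphi_p^+,\qquad \neg p(\vec v)\leftarrow\varphi_p^-.$$
The bodies are formulas over $V^*$ whose free variables are among the distinct variables $\vec v$.

Let $L$ be the set of literals over $V^*$, with variables allowed. For a set $X$ of literals, $X^+$ is its set of atoms, $X^-$ its set of negated atoms, and $\overline X$ its set of closed instances over $V$. Write ${\sim}g$ for the complement of a literal $g$.

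Sets $X$ and $Y$ *clash* if $g\in\overline X$ and ${\sim}g\in\overline Y$ for some $g$. A set is *consistent* if it does not clash with itself. A set $X$ is *complete* if $\overline X$ contains exactly one of each complementary pair of closed literals.

A set $M$ of closed literals *satisfies* closed formulas as follows. A literal is true iff it belongs to $M$, identity is syntactic, connectives have their usual meaning, and quantifiers range over closed terms of $V$.

The program is *symmetric* if each $\varphi_p^-$ is the De Morgan dual of $\varphi_p^+$. It is *locally consistent* if no complete $M$ satisfies a closed instance of any $\varphi_p^+\wedge\varphi_p^-$.

Let $t(M)$ be the set of heads of those closed rule instances whose bodies $M$ satisfies. Put
$$M^\circ=\{\ell\in L:\overline{\{\ell\}}\subseteq M\},\qquad T(X)=t(\overline X)^\circ,\qquad [P]=\mu X.\,T(X).$$
The set $[P]$ is Martin's base semantics. He lets an inconsistent set force every formula, which gives a monotone operator that dominates $T$ and agrees with it on consistent sets. The two versions of $[P]$ are therefore equal or both inconsistent. Only consistent values matter in the theorem.

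### Hypotheses

A *marker* $\Omega$ is a set of occurrences of literals in the bodies. The marker $\langle-,-\rangle$ marks all negated atoms. The marker $\langle\cdot,-\rangle$ marks the negated atoms in the bodies $\varphi_p^-$.

Let $E\subseteq L$, and let $\lambda\in L$ have variables $\vec x$. Let $U_E(\lambda)$ be the disjunction of all formulas $\exists\vec y\,(\vec x\doteq\vec s\,)$ such that $\vec s$ is a tuple of terms over $V^*$ in fresh variables $\vec y$ and all closed instances of $\lambda[\vec s/\vec x]$ lie in $\overline E$.

- The program $P|E$ replaces each marked occurrence $\lambda$ by $U_E(\lambda)$.
- The program $P+E$ replaces it by $\lambda\vee U_E(\lambda)$. The marker $\Omega+E$ marks these surviving occurrences of $\lambda$.

Put $E^\perp=\{g\text{ closed}:{\sim}g\notin\overline E\}$. Call $E$ an *extensor* for $(P,\Omega)$ if $[P+E]$ is consistent.† An extensor $E$ is:

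- *imperative* if $\overline{[P+E]}=E^\perp$;
- *implicative* if $E\subseteq[P+E]$;
- *supporting* if $\overline{[P]}$ satisfies the body, in $P+E$, of every member of $\overline E$;
- *foundational* if it is the union of a transfinite sequence $(D_\beta)_{\beta<\alpha}$ in which each $D_\beta$ is a supporting extensor for $(P+H_\beta,\Omega+H_\beta)$, where $H_\beta=\bigcup_{\gamma<\beta}D_\gamma$.

### The four semantics

Let $M$ be a consistent set of closed literals.

- $M$ is a *partial model* if $t(M)=M$.
- $M$ is an *answer set* for $(P,\Omega)$ if $M=E^\perp=\overline{[P|E]}$ for some $E\subseteq L$. Here a marked $\lambda$ stands for "not ${\sim}\lambda$".
- $M$ is *stable* if $M=\overline E$ for a complete $E\subseteq L$, and $M^+$ is the intersection of the Herbrand models over $V$ of the positive rules of $P|E$. Here the marker is $\langle-,-\rangle$, and rules are read as implications.

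For the well-founded semantics, define for $Y\subseteq L^-$
$$A(Y)=\mu X.\,T(X\cup Y)^+.$$
For $X\subseteq L^+$, let $N(X)$ be the largest $Y\subseteq L^-$ such that $X\cup Y$ is consistent† and $Y\subseteq T(X\cup Y)$. It exists because any union of such sets $Y$ is another one. The sets
$$I_\alpha=\bigcup_{\beta<\alpha}\bigl(A(I_\beta^-)\cup N(I_\beta^+)\bigr)$$
increase with $\alpha$, so they reach a final value $W$. If $W$ is consistent, then $\overline W$ is the *well-founded model* of $P$.

### The theorem

**Theorem.** *Let $P$ be a program and $E\subseteq L$.*

**(a)** *If $V^*=V$ and $[P]$ is consistent, then $\overline{[P]}$ is the least partial model of $P$.*

**(b)** *For every marker, $E$ is an imperative extensor iff $E^\perp$ is an answer set.*

**(c)** *Let $P$ be symmetric, $E$ complete and $\Omega=\langle-,-\rangle$. Then $E$ is an implicative extensor iff $\overline E$ is stable and $\overline{A(E^-)}=\overline E^{\,+}$. If $V^*=V$, the last equation may be omitted.*

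**(d)** *Let $P$ be locally consistent. Then $P$ has a well-founded model $\overline W$. The markers $\langle\cdot,-\rangle$ and $\langle-,-\rangle$ have the same foundational extensors. The greatest of these is $W$, and the greatest consisting of negated atoms is $W^-$. For both markers, $W=[P+W^-]$.*

Parts (a), (b) and (c) correspond to Propositions 36, 68 and 70 of [1]. Part (d) contains Propositions 77 and 80.

## 3. Removing the syntax

**Lemma 1.** *A closed instance of $U_E(\lambda)$ is true iff the corresponding instance of $\lambda$ lies in $\overline E$.*

*Proof.* The forward direction holds by definition. Conversely, suppose the closed literal $\lambda[\vec c/\vec x]$ is an instance of $e\in E$. Rename the variables of $e$ apart, and let $\theta$ be a most general unifier of $\lambda$ and $e$. Then $\vec s=\vec x\theta$ is over $V^*$, the tuple $\vec c$ is an instance of $\vec s$, and $\lambda[\vec s/\vec x]$ is an instance of $e$. After its variables are renamed, $\vec s$ gives a true disjunct. ∎

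Define $T(X,Y)$ like $T(X)$, except that marked occurrences are looked up in $\overline Y$. This operator is monotone in both arguments and depends only on $\overline X$ and $\overline Y$. Also $T(X,X)=T(X)$.

By Lemma 1, the operator of $P|E$ is $X\mapsto T(X,E)$, and the two-place operator of $(P+E,\Omega+E)$ is $(X,Y)\mapsto T(X,Y\cup E)$. Hence
$$R(E):=[P|E]=\mu X.\,T(X,E),\qquad C(E):=[P+E]=\mu X.\,T(X,X\cup E).$$
In particular $C$ is monotone, and $[(P+H)+D]=C(H\cup D)$.

Call $H$ *founded* if it is the union of a sequence $(D_\beta)_{\beta<\alpha}$ with
$$D_\beta\subseteq T(K_\beta,\;K_\beta\cup H_\beta\cup D_\beta),\quad\text{where } H_\beta=\bigcup_{\gamma<\beta}D_\gamma,\ \ K_\beta=C(H_\beta).\tag{1}$$
Condition (1) is the support condition on $D_\beta$. If $C(H)$ is consistent, so is each of its subsets $C(H_\beta\cup D_\beta)$. Thus *the foundational extensors are exactly the founded sets $H$ with $C(H)$ consistent.*

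## 4. Proof of (a), (b) and (c)

**Lemma 2.** *If $M\subseteq\overline E$, then $\overline{C(E)}=M$ iff $\overline{R(E)}=M$.*

*Proof.* Write $R=R(E)$. By monotonicity $R\subseteq C(E)$, so either equation gives $\overline R\subseteq\overline E$. Then $T(R,R\cup E)=T(R,E)=R$, so $C(E)=R$. ∎

**Lemma 3.** *Let $f$ be a monotone operator on sets of closed literals, with least fixed point $\mu f$. Let $Z=\mu X.\,f(\overline X)^\circ$. Then $\overline Z\subseteq\mu f$, with equality if $V^*=V$.*

*Proof.* Always $\overline{B^\circ}\subseteq B$. For $B=\mu f$ this gives $f(\overline{B^\circ})^\circ\subseteq B^\circ$, so $Z\subseteq B^\circ$ and $\overline Z\subseteq B$. If $V^*=V$, then $\overline{B^\circ}=B$ for every $B$, so $\overline Z$ is a fixed point of $f$. ∎

**Proof of (a).** Apply Lemma 3 to $f=t$. ∎

**Proof of (b).** Put $M=E^\perp$. Both sides require $M$ to be consistent, so assume that it is. Then $M\subseteq\overline E$, since $g\in M$ implies ${\sim}g\notin M$, which means $g\in\overline E$.

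The set $M$ determines $\overline E$, and hence $R(E)$. So $M$ is an answer set iff $\overline{R(E)}=M$. By definition, $E$ is an imperative extensor iff $\overline{C(E)}=M$. Apply Lemma 2. ∎

**Proof of (c).** Put $M=\overline E$, $Z=A(E^-)$ and $f(B)=t(B\cup M^-)^+$. By Lemma 1, the Herbrand models in the definition of stability are the sets $B$ of closed atoms with $f(B)\subseteq B$. So $M$ is stable iff $M^+=\mu f$. By Lemma 3, $\overline Z\subseteq\mu f$, with equality if $V^*=V$. This proves the last sentence of (c).

The set $M$ is complete, and $C(E)$ has the form $B^\circ$. Hence $E$ is an implicative extensor iff $\overline{C(E)}=M$. By Lemma 2, this is equivalent to $\overline{R(E)}=M$.

For this marker, $T(X,E)=T(X^+\cup E^-)$ depends only on the atoms of $X$. Therefore $R(E)^+=Z$ and $R(E)=T(Z\cup E^-)$. So both sides of (c) imply $\overline Z=M^+$, and we may assume this equation. Then $R(E)=t(M)^\circ$.

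Since $E$ is complete, every predicate symbol of $V$ lies in $V^*$. Since $M$ satisfies exactly one of any two dual closed formulas, $t(M)$ is complete. Hence
$$\overline{R(E)}=M\iff t(M)=M\iff f(M^+)=M^+\iff M^+=\mu f.$$
The first equivalence uses $\overline{t(M)^\circ}\subseteq t(M)$ and completeness in one direction, and $E\subseteq M^\circ$ in the other. The second holds because a complete set of closed literals is determined by its atoms. The third holds because $M^+=\overline Z\subseteq\mu f$. ∎

## 5. Proof of (d)

Let $P$ be locally consistent. Then *$T$ preserves consistency*, because every consistent set of closed literals extends to a complete one.

Fix either of the two markers. It marks only negated atoms, and in the negative rules it marks all of them. So for all $K,D\subseteq L$,
$$T(K,K\cup D)\subseteq T(K\cup D^-),\quad\text{and both sides have the same negated atoms.}\tag{2}$$

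**Lemma 4.** *If $H$ is founded, then $C(H)$ is the least fixed point of $T$ that contains $H$.*

*Proof.* By (1) and monotonicity, each $D_\beta$ lies in $T(C(H),C(H)\cup H)=C(H)$. So $H\subseteq C(H)$. On supersets of $H$, the operator defining $C(H)$ coincides with $T$. ∎

Call $S\subseteq L$ *sound* if it is consistent and $S\subseteq T(S)$. The next lemma is the key step.

**Lemma 5.** *Let $S$ be sound, $Y\subseteq L^-$ and $S^+\subseteq A(Y)$. If $A(Y)$ does not clash with $Y\setminus S$, then $A(Y)\cup Y\cup S$ is consistent.*

*Proof.* Let $X$ be the set of members of $A(Y)$ that do not clash with $S$, and put $K=X\cup Y\cup S$. Since $S^+\subseteq X$, we have $K^+=X$. The set $X$ clashes with neither $S$ nor $Y\setminus S$. So $K$ is consistent, and hence so is $T(K)$.

Now $T(K)$ contains both $S$ and $T(X\cup Y)^+$, so these two sets do not clash. The second lies in $A(Y)$, because $X$ does. Hence $T(X\cup Y)^+\subseteq X$. By leastness $X=A(Y)$, so $K$ is the set in question. ∎

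For every $\alpha$,
$$I_\alpha\subseteq T(I_\alpha),\qquad I_\alpha^+\subseteq A(I_\alpha^-).\tag{3}$$
Indeed, for $\beta<\alpha$, the definitions of $A$ and $N$ put $A(I_\beta^-)$ and $N(I_\beta^+)$ inside $T(I_\alpha)$, and $A(I_\beta^-)\subseteq A(I_\alpha^-)$ by monotonicity. The final stage $W$ contains $A(W^-)$ and $N(W^+)$. With (3), this gives
$$W^+=A(W^-)=T(W)^+.$$

**Step 1: $W$ is consistent.** We show by induction that each $I_\alpha$ is consistent. Consistency is preserved by increasing unions, so only successor stages matter.

If $I=I_\alpha$ is consistent, then $S=I\cup N(I^+)$ is sound, by (3) and the definition of $N$. Apply Lemma 5 with $Y=I^-$. Here $S^+\subseteq A(Y)$ by (3), and $Y\setminus S$ is empty. So $I_{\alpha+1}=A(Y)\cup S$ is consistent.

**Step 2: every sound $S$ with $S^+\subseteq W$ lies in $W$.** By Step 1, Lemma 5 applies with $Y=W^-$. So $W\cup S$ is consistent, and hence sound. Its set of atoms is $W^+$, so its negated atoms lie in $N(W^+)\subseteq W$.

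In particular, $T(W)$ is sound because $W$ is, and $T(W)^+=W^+$. Hence $T(W)=W$.

**Step 3: every foundational extensor $H$ lies in $W$.** Take a sequence for $H$ as in (1), and assume inductively that $H_\beta\subseteq W$. By Lemma 4,
$$H_\beta\subseteq K_\beta=T(K_\beta)\subseteq W.$$
Put $S=K_\beta\cup D_\beta^-$. By (1) and (2), $D_\beta\subseteq T(S)$, and so $S\subseteq T(S)$. Also $S$ is consistent, since it lies in $C(H)$. Step 2 gives $S\subseteq W$. Therefore $D_\beta\subseteq T(W)=W$.

**Step 4: $W^-$ and $W$ are foundational extensors, and $C(W^-)=W$.** Take $D_\beta=N(I_\beta^+)$, so that $H_\beta=I_\beta^-$. Assume that (1) holds below $\beta$. By Lemma 4, $K_\beta$ is a fixed point of $T$ containing $I_\beta^-$. It therefore contains $A(I_\beta^-)$, and so by (3) it contains $I_\beta$. Thus
$$D_\beta\subseteq T(I_\beta^+\cup D_\beta)\subseteq T(K_\beta\cup D_\beta).$$
Since $D_\beta$ consists of negated atoms, (2) gives (1) at $\beta$.

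At a stage with $I_\beta=W$, this shows that $W^-$ is founded and $W\subseteq C(W^-)$. As $W=T(W)$, Lemma 4 gives $C(W^-)=W$. The same equation lets us append $W$ itself to the sequence. So $W$ is founded too, and $C(W)=W$ by Lemma 4. By Step 1, both sets are extensors.

**Step 5: the two markers have the same foundational extensors.** Let $(D_\beta)$ satisfy (1) for one marker. We show that the sequence $D_0^-,D_0^+,D_1^-,D_1^+,\dots$ satisfies (1) for the other.

Inductively, $H_\beta$ is founded for both markers, so $K_\beta$ is the same for both by Lemma 4. As in Step 3, $D_\beta\subseteq T(K_\beta\cup D_\beta^-)$. By (2), we may append $D_\beta^-$. Then $K'=C(H_\beta\cup D_\beta^-)$ contains $K_\beta\cup D_\beta^-$, so $D_\beta^+\subseteq T(K')$ may be appended next.

Thus the markers have the same founded sets $H$. By Lemma 4, they also give the same $C(H)$. This completes the proof of the theorem. ∎

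## 6. Why the corrections are needed

Write $\top$ and $\bot$ for the empty conjunction and the empty disjunction.

**The extra condition in (c).** Proposition 70 of [1] omits it for all vocabularies. Take $V=\{p,a,b\}$ and $V^*=\{p,a\}$, with $p$ unary and $a,b$ constants. Let $P$ be the symmetric program with positive rule
$$p(x)\leftarrow x\not\doteq a\ \vee\ \exists y\,p(y).$$
The set $E=\{p(x)\}$ is complete. Every Herbrand model of the rule contains $p(b)$, and hence $p(a)$, so $\overline E$ is stable.

However, $t(\varnothing)=\{p(b)\}$, and no literal over $V^*$ has $p(b)$ as its only closed instance. So $T(\varnothing)=\varnothing$. Since $E$ has no negated atoms, $[P+E]=\varnothing$, and $E$ is not implicative.

**Proposition 64 of [1].** It asserts that, for a locally consistent program, a consistent union of implicative extensors is an extensor. Take the marker $\langle-,-\rangle$ and the symmetric program
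$$p\leftarrow\neg q,\qquad q\leftarrow\neg p,\qquad \neg p\leftarrow q,\qquad \neg q\leftarrow p.$$
Then $C(\{\neg p\})=\{\neg p,q\}$ and $C(\{\neg q\})=\{\neg q,p\}$, so both singletons are implicative extensors. Their union is consistent, but it generates all four literals. In [1], Propositions 77 and 80 depend on this assertion through Proposition 76.

**The definition of extensor.** Definition 47 of [1] asks that $E\cup[P+E]$ be consistent. Martin's examples, namely Example 59 and the one before Definition 67, ask this only of $[P+E]$, as we do.

Part (b) requires this reading. The program $p\leftarrow\bot$, $\neg p\leftarrow\bot$ has the answer set $\varnothing$, which corresponds to the inconsistent set $E=\{p,\neg p\}$. The two readings agree on implicative and foundational extensors, since these satisfy $E\subseteq C(E)$.

**The definition of $N$.** Definition 78 of [1] does not ask that $X\cup Y$ be consistent. Without that clause, the locally consistent program $p\leftarrow\top$, $\neg p\leftarrow p\wedge\neg p$ gives $W=\{p,\neg p\}$, and (d) fails. This happens whether or not inconsistent sets force everything.

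For symmetric programs, with satisfaction as in Section 2, the clause has no effect, so the usual well-founded semantics is unchanged. To see this, note that two sets satisfying dual formulas must clash, by induction on the formula. So if two sets do not clash, neither do their images under $T$.

Now let $I=I_\alpha$, and let $Y\subseteq L^-$ satisfy $Y\subseteq T(I^+\cup Y)$. Let $X$ be the set of atoms in $L$ that do not clash with $Y$. Since $I$ is consistent, $X\cup I^-$ does not clash with $I^+\cup Y$. Hence $T(X\cup I^-)^+\subseteq X$, and so $I^+\subseteq A(I^-)\subseteq X$. Thus $I^+\cup Y$ is automatically consistent.

**Minor conventions.** We read Notation 24 and the first clause of Definition 78 of [1] as least fixed points, following Notation 25. Instances of tuples use one substitution, as in Example 59. The transformations leave quantifiers in place, as in Example 42.
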